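# The Fourier transform and the Schwartz space of a quadratic cone over an arbitrary local field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Kazhdan computed the Fourier transform on a quadratic cone, and the smooth vectors of the associated minimal representation, for quasi-split forms over non-archimedean fields. We solve both problems for every isotropic form of even dimension at least 4 over every local field. The formula holds on all smooth vectors. These are characterized by one condition on the asymptotic expansion at the vertex, which is the same for all fields and forms. For $O(p,p')$, the homogeneous terms must be killed by conformal powers of the Laplacian. Over $p$-adic fields we also extend both results to theta lifts of all infinite-dimensional irreducible unitary representations of $SL_2$ and its double cover. This includes odd orthogonal groups.

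## 1. Introduction

### 1.1 Setting

Let $F$ be a local field of any characteristic, with module $|\cdot|$ and a non-trivial additive character $\psi$. Additive Haar measures are self-dual, and $d^\times t=dt/|t|$. We write $\mathcal S(Y)$ for the Schwartz–Bruhat space of a vector space $Y$.

Let $(U,q)$ be an isotropic quadratic space of dimension $2n\ge4$ whose bilinear form $\langle u,v\rangle=q(u+v)-q(u)-q(v)$ is non-degenerate. Until §7, $\dim U$ is even unless $F=\mathbb C$. Let $\gamma$ be the Weil index and $\chi$ the discriminant character of $U$; see (5). Give the punctured cone $C=\{w\ne0:q(w)=0\}$ the Gelfand–Leray measure $dw$, which is homogeneous of degree $2n-2$.

Let $V=Fe\oplus U\oplus Fe^*$, with $q(\alpha e+u+\beta e^*)=\alpha\beta+q(u)$, and let $G=O(V)$. The stabilizer of $Fe^*$ is $Q=MN$, where $M=\{d_a\}\times O(U)$ and $N=\{n_u:u\in U\}$. Here $d_ae=a^{-1}e$, $d_ae^*=ae^*$, and
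$$n_ue=e+u-q(u)e^*,\qquad n_uv=v-\langle u,v\rangle e^*\quad(v\in U).$$
The group $Q$ acts unitarily on $L^2(C)$ by
$$d_af(w)=\chi(a)|a|^{n-1}f(aw),\quad hf(w)=f(h^{-1}w),\quad n_uf(w)=\psi(-\langle u,w\rangle)f(w).\tag{1}$$
Let $r\in G$ exchange $e$ and $e^*$ and fix $U$ pointwise. The action (1) extends to a representation $\pi$ of $G$, the minimal representation. The problem is to compute the *Fourier transform* $\Phi=\pi(r)$ and the space $\mathcal S_C$ of smooth vectors.

### 1.2 Previous results

- For $F$ non-archimedean, $U$ quasi-split and $n\ge3$, Gurevich and Kazhdan [GK] computed $\Phi$ on $C_c^\infty(C)$. They identified the germs of $\mathcal S_C$ at $0$ with the sum of $\mathbb C$ and the minimal representation of $O(U)$. For split $U$, this Jacquet module was found by Savin [Sa].
- For split $U$ of even dimension and $n\ge3$, Getz–Hsu–Leslie [GHL] and Hsu [H1] proved the formula on all of $\mathcal S_C$. Hsu determined the asymptotics at $0$, also over $\mathbb R$ and $\mathbb C$; see [H2, Theorem 3.1]. The paper [H2] also treats split $U$ with $n=2$, and identifies the split theory with the theta lift of Getz [Ge].
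- For $F=\mathbb R$, the $L^2$-model is due to Kobayashi–Ørsted [KØ], and Kobayashi–Mano [KM] computed the distribution kernel of $\Phi$. Hikawa [Hi] determined the smooth vectors on the forward light cone in Lorentzian signature.

### 1.3 Results

Write $U=Fe_1\oplus U'\oplus Fe_1^*$, with $q(y,x,z)=yz+q(x)$. Put $\nu(x)=(1,x,-q(x))\in C$ and
$$f^\sharp(y,x)=\chi(y)|y|^{n-1}f(y\nu(x)),\qquad f^\flat(y,\xi)=\int_{U'}f^\sharp(y,x)\psi(\langle x,\xi\rangle)\,dx.$$
Both maps are unitary from $L^2(C)$ onto $L^2(F^\times\times U',d^\times y\,dx)$. For $f\in L^1(C)$ and $u\in U$, put $Rf(u)=\int_Cf(v)\psi(\langle u,v\rangle)\,dv$.

**Theorem 1.** (a) *The action (1) extends uniquely to a unitary representation $\pi$ of $G$. It is irreducible, and for all $f\in L^2(C)$,*
$$(\Phi f)^\flat(y,\xi)=f^\flat(-q(\xi)/y,\ \xi).\tag{2}$$
(b) *We have $\mathcal S_C\subset L^1(C)$. For all $f\in\mathcal S_C$ and $w\in C$,*
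$$\Phi f(w)=\gamma\int_{F^\times}Rf(sw)\,\psi(s^{-1})\,\chi(s)|s|^{n-2}\,d^\times s.\tag{3}$$
*The integral converges absolutely if $n>2$. If $n=2$, it is the limit of the integrals over $|s|\ge\epsilon$.*

The arXiv version of [GK] has $\chi(-s)$ in (3), that is, $\gamma^{-1}$ in place of $\gamma$. With the normalization (5), the constant is $\gamma$.

To describe $\mathcal S_C$, fix a function $\|\cdot\|$ on $U$ with $\|tu\|=|t|\,\|u\|$, as follows. For archimedean $F$, choose coordinates with $q=\sum\pm u_i^2$ (all signs $+$ over $\mathbb C$) and put $\|u\|=(\sum u_i\bar u_i)^{[F:\mathbb R]/2}$. Otherwise take the maximum norm in a basis, using a hyperbolic basis containing $e_1,e_1^*$ if $U$ is split.

For a quasi-character $\eta$ of $F^\times$, write $|\eta|=|\cdot|^{\Re\eta}$. Let $H_\eta$ be the space of smooth $h$ on $C$ with $h(tw)=\eta(t)h(w)$, and let $H^{\log}_\eta=\bigoplus_{j\ge0}H_\eta\log^j\|w\|$. Define
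$$\mathcal P_\eta=\{h\in H_\eta^{\log}:\ \text{for every }y,\text{ the distribution }h^\flat(y,\cdot)\text{ is supported on }q(\xi)=0\},$$
and put $\mathcal P=\bigoplus_\eta\mathcal P_\eta$.

For non-archimedean $F$, *rapidly decreasing* means of bounded support. The notation $f\sim\sum h_\eta$, with $h_\eta\in H_\eta^{\log}$, means that the sum is finite and equals $f$ near $0$.

For archimedean $F$, let $D$ range over the enveloping algebra of $\operatorname{Lie}M$. *Rapidly decreasing* means that $Df=O(\|w\|^{-A})$ at infinity for all $D$ and $A$. The notation $f\sim\sum h_\eta$ means that, for all $D$ and $A$, only finitely many terms have $\Re\eta\le A$, and
$$D\Big(f-\sum_{\Re\eta\le A}h_\eta\Big)=O(\|w\|^A)\qquad(w\to0).$$

**Theorem 2.** *A function $f$ on $C$ lies in $\mathcal S_C$ if and only if it is smooth, rapidly decreasing, and satisfies $f\sim\sum h_\eta$ with $h_\eta\in\mathcal P_\eta$. Every element of $\prod_\eta\mathcal P_\eta$ occurs as such an expansion.*

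It remains to compute $\mathcal P$. Let $\Lambda$ be the set of monomial characters of $F^\times$: it is $\{1\}$ if $F$ is non-archimedean, $\{t^j\}_{j\ge0}$ if $F=\mathbb R$, and $\{t^j\bar t^{\,l}\}_{j,l\ge0}$ if $F=\mathbb C$. Let $\mathrm{Pol}=\bigoplus_{\mu\in\Lambda}\mathrm{Pol}_\mu$, with $\mathrm{Pol}_\mu\subset H_\mu$, consist of the constants in the first case. In the other two cases it consists of the restrictions to $C$ of polynomials on the real vector space $U$.

Put $\kappa=\chi|\cdot|^{2-n}$, and call $U$ *resonant* if $\kappa^{-1}\in\Lambda$. This happens exactly in three cases:

- $F$ is non-archimedean and $U$ is split of dimension 4;
- $F=\mathbb R$ and both entries of the signature are even;
- $F=\mathbb C$ and $\dim U$ is even.

Otherwise $\kappa\Lambda\cap\Lambda=\emptyset$. Put $L=\log\|w\|$ if $U$ is resonant and $L=1$ if it is not. Finally, put $\mathcal W_\mu=\mathcal P\cap H_{\kappa\mu}$ and $\mathcal W=\mathcal W_1$.

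**Theorem 3.**

(a) *$\mathcal P=\bigoplus_{\mu\in\Lambda}\mathcal W_\mu\oplus\mathrm{Pol}\cdot L$. In particular, for non-archimedean $F$, the space of germs $\mathcal S_C/C_c^\infty(C)$ is $\mathcal W\oplus\mathbb CL$.*

(b) *Let $n\ge3$, and let $C'$ be the punctured cone in $U'$. The relation*
$$h(\nu(x))=\int_{C'}f(\xi)\psi(\langle x,\xi\rangle)\,d\xi$$
*defines an $O(U)$-isomorphism $\mathcal S_{C'}\to\mathcal W$, $f\mapsto h$. If $U'$ is anisotropic, this means that $\mathcal W=0$.*

(c) *Let $n=2$ and let $F$ be non-archimedean. If $U$ is not split, $\mathcal W$ is spanned by the locally constant extension of $\chi(y)$ to $C$. If $U$ is split, then $C/F^\times=\mathbb P^1\times\mathbb P^1$, and $\mathcal W$ consists of the sums $h_1(x_1)+h_2(x_2)$ with $h_i\in C^\infty(\mathbb P^1)$.*

(d) *Let $\Box$ be the Laplacian of $U'$, holomorphic if $F=\mathbb C$, and let $h\in H_{\kappa\mu}$. If $F=\mathbb R$ and $\mu=t^j$, then $h\in\mathcal W_\mu$ if and only if $\Box^{j+1}(h\circ\nu)=0$. If $F=\mathbb C$ and $\mu=t^j\bar t^{\,l}$, the condition is $\Box^{j+1}\bar\Box^{\,l+1}(h\circ\nu)=0$.*

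(e) *Let $F$ be archimedean, and let $\mathcal G$ be the sum of $\mathcal W$, $\mathbb CL$ and the locally constant functions on $C$. Then $\mathcal S_C$ consists exactly of the functions $w\mapsto\Psi(w)(w)$, where $\Psi$ is a Schwartz function on $U$ with values in the Fréchet space $\mathcal G$.*

**What is new.** The existence of $\pi$ is known, and our proofs recover the split and quasi-split results of §1.2. The following go beyond the work cited there.

- The description of $\mathcal S_C$ in all real signatures $(p,p')$ with $p\ne p'$ and $p,p'\ge2$.
- Formula (3) and the explicit germs for non-archimedean forms that are not quasi-split, or are non-split of dimension 4.
- Formula (3) on all of $\mathcal S_C$ for every non-split form.
- Theorem 4 in §7, which extends both results of [GK] to non-minimal representations and to odd dimension.

I have not found the criterion of Theorem 2 in the literature, even in the split case.

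We use Getz's integral $I$ [Ge]. We also use the factorization $r=r_1r_2r_1$ from [GK], where it is combined with the model of Kazhdan–Savin [KS].

## 2. Construction of the representation

Put $S=SL_2(F)$ and
$$\mathbf n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\mathbf m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Let $N_0=\{\mathbf n(b)\}$. Identify $N_0\backslash S$ with $F^2\setminus0$ by $g\mapsto(0,1)g$. This fixes measures on $N_0\backslash S$ and on $S$.

Let $Y$ be one of $U',U,V$, of dimension $2m$, and put $\hat\phi(u)=\int_Y\phi(v)\psi(\langle u,v\rangle)dv$. The Weil representation $\omega_Y$ of $S$ on $\mathcal S(Y)$ is given by
$$\mathbf n(b)\phi=\psi(bq)\phi,\qquad\mathbf m(a)\phi(u)=\chi(a)|a|^m\phi(au),\qquad\sigma\phi=\gamma\hat\phi.\tag{4}$$
It commutes with $O(Y)$. We have $\gamma^2=\chi(-1)$ and
$$\int_Y\hat\phi\;\psi(bq)=\gamma\chi(b)|b|^{-m}\int_Y\phi\;\psi(-q/b).\tag{5}$$
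See [We] and [JL, §1]. The latter covers all characteristics, since an even-dimensional form is an orthogonal sum of binary forms. Over $\mathbb C$, the formulas hold in every dimension with $\gamma=1$ and $\chi=1$.

For $\phi\in\mathcal S(V)$ and a row vector $\mathbf z=(\alpha,\beta)$, put
$$\phi^1(\mathbf z;u)=\int_F\phi(\alpha e+u+be^*)\psi(\beta b)\,db.$$
Checking on the generators (4) gives
$$(\omega_V(g)\phi)^1(\mathbf z;\cdot)=\omega_U(g)\,\phi^1(\mathbf zg;\cdot).\tag{6}$$
Define
$$I\phi(w)=\int_{N_0\backslash S}(\omega_V(g)\phi)^1((0,1);w)\,dg\qquad(w\in C).$$

Write $[y,x]=(y,x,-q(x)/y)$ for $y\neq0$. These points form an open dense subset of $C$ of full measure, on which $dw=d^\times y\,dx$. Let $\mathcal T_0$ be the space of functions $f$ with $f[\cdot,\cdot]\in C_c^\infty(F^\times;\mathcal S(U'))$, extended by zero to $C$.

Let $r_1\in G$ exchange $e\leftrightarrow e_1$ and $e^*\leftrightarrow e_1^*$. Let $r_2\in O(U)$ exchange $e_1\leftrightarrow e_1^*$. Both fix $U'$ pointwise, and $r=r_1r_2r_1$.

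**Lemma 2.1.**

(i) *$I\phi$ is smooth. For each $s>n-2$, $\sup_w\|w\|^s|I\phi(w)|$ is bounded by a continuous seminorm of $\phi$. In particular $I\phi\in L^1\cap L^2$.*

(ii) *$I$ is $Q$-equivariant for the action (1).*

(iii) *$I(r_1\phi)=T(I\phi)$, where $T$ is the unitary operator given by $Tf[-y,-\xi]=\gamma^{-1}f^\flat(y,\xi)$.*

(iv) *$I$ has a continuous linear section over $\mathcal T_0$.*

*Proof.* (i) Let $K_0$ be the standard maximal compact subgroup of $S$, with suitable Haar measure. The Iwasawa decomposition gives
$$I\phi(w)=\int_{K_0}\int_{F^\times}\kappa(a)\,(\omega_V(k)\phi)^1((0,a);w/a)\,d^\times a\,dk.\tag{7}$$
The integrand is $O(|a|^{2-n+s}(1+|a|)^{-B}\|w\|^{-s})$ for every $B$. This proves the bound. Smoothness follows because $I$ commutes with $O(U)$, which is transitive on $C$.

(ii) We have
$$(n_u\phi)^1((0,1);w)=\psi(-\langle u,w\rangle)\phi^1((0,1);w),\qquad(d_a\phi)^1(\mathbf z;w)=|a|\,\phi^1(a\mathbf z;w).$$
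Insert the first identity in the definition of $I$, and the second in (7).

(iii) Apply the same partial Fourier transform in the plane spanned by $e_1,e_1^*$. This gives a function $\phi^2(Z;x)$ on $M_2(F)\times U'$, where the first row of $Z$ is $\mathbf z$. As in (6), $(\omega_V(g)\phi)^2(Z)=\omega_{U'}(g)\phi^2(Zg)$. The element $r_1$ exchanges the rows of $Z$. For invertible $Z$, put
$$J\phi(Z)=|\det Z|\int_S\omega_{U'}(g)\phi^2(Zg)\,dg.$$
This converges absolutely in $\mathcal S(U')$, because $ZS$ is closed in $M_2(F)$ and $\omega_{U'}$ has moderate growth. It satisfies $J\phi(Zg)=\omega_{U'}(g)^{-1}J\phi(Z)$.

Let $Z_y=\left(\begin{smallmatrix}0&1\\y&0\end{smallmatrix}\right)$. Fourier inversion gives
$$\phi^1((0,1);[y,x])=|y|\int_F\phi^2(Z_y\mathbf n(b);x)\psi(bq(x))\,db.$$
Hence $I\phi[y,x]=J\phi(Z_y)(x)$. Exchanging the rows of $Z_y$ gives $Z_{-y}(\sigma\mathbf m(y))^{-1}$. Therefore
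$$I(r_1\phi)[y,\cdot]=\omega_{U'}(\sigma\mathbf m(y))\,I\phi[-y,\cdot].\tag{8}$$
By (4) and $\gamma\chi(-1)=\gamma^{-1}$, this is (iii).

(iv) Fix $\delta\in C_c^\infty(S)$ of integral 1. Given $f\in\mathcal T_0$, define $\phi^2(Z_yg)=|y|^{-1}\delta(g)\omega_{U'}(g)^{-1}f[y,\cdot]$, and put $\phi^2=0$ on singular matrices. Then $I\phi=f$. ∎

**Proof of Theorem 1(a).** The set $QrQ$ is open and dense in $G$, so it generates $G$. Hence $Q$ and $r_1$ also generate $G$. By Lemma 2.1, $I$ has dense image and intertwines each of these generators with a unitary operator. So there is a unitary representation $\pi$ with $I(g\phi)=\pi(g)I\phi$. It is strongly continuous because $I$ is continuous.

Let $n'_x\in O(U)$, for $x\in U'$, be the analogue of $n_u$, so that $n_x'e_1=\nu(x)$. The group $Q\cap r_1Qr_1$ contains the $n_u$ with $u\in U'\oplus Fe_1^*$. These generate the algebra $L^\infty(C)$ of multiplication operators. It also contains the $d_a$ and the $n'_x$, which together act transitively on $\{y\neq0\}$. Hence it acts irreducibly.

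If $\tilde\pi$ is another extension of (1), then $\pi(r_1)\tilde\pi(r_1)$ commutes with this group. So $\tilde\pi(r_1)=\pm\pi(r_1)$. It follows that $\tilde\pi(r)=\pi(r)$, and thus $\tilde\pi=\pi$.

Finally, $T\Phi=\pi(r_2)T$ and $r_2[y,\xi]=[-q(\xi)/y,\xi]$. With (iii), this gives (2). ∎

**Corollary 2.2.** *We have $\mathcal S_C=I(\mathcal S(V))$. Elements of $\mathcal S_C$ are smooth and rapidly decreasing, and $\sup\|w\|^s|f(w)|$ is a continuous seminorm for $s>n-2$. The spaces $\mathcal T_0$ and $C_c^\infty(C)$ embed continuously in $\mathcal S_C$.*

*Proof.* For non-archimedean $F$, the smooth vectors of an irreducible unitary representation form an irreducible module [Be]. For archimedean $F$, we use the Casselman–Wallach theorem [BK]. It implies that a non-zero continuous $G$-map from a smooth Fréchet representation of moderate growth to $\mathcal S_C$ is surjective, hence open. The rest follows from Lemma 2.1. For $C_c^\infty(C)$, use a partition of unity and translation by $O(U)$. ∎

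## 3. Proof of Theorem 1(b)

We claim that for $f\in\mathcal S_C$, $w\in C$ and $t\in F^\times$,
$$k_f(t,w):=\gamma\kappa(t)|t|^{-1}Rf(w/t)=\int_F\kappa(a)^{-1}\Phi f(aw)\psi(-at)\,da.\tag{9}$$
By Corollary 2.2, the right side converges absolutely, and it is bounded when $w$ stays away from $0$. Both sides are continuous in $w$. So we may take $w=\nu(x)$.

For each $y$, the function $f^\sharp(y,\cdot)$ lies in $\mathcal S(U')$, since translations in $x$ come from $O(U)$. Also $\langle\nu(x),\nu(x')\rangle=-q(x'-x)$. Applying (5) with $b=t/y$ gives
$$\begin{aligned}k_f(t,\nu(x))&=\gamma\int_{F^\times}\chi(y/t)|y/t|^{n-1}\int_{U'}f^\sharp(y,x')\psi\big(-yq(x'-x)/t\big)\,dx'\,d^\times y\\&=\int_{F^\times}\int_{U'}f^\flat(y,\xi)\psi\big(tq(\xi)/y-\langle x,\xi\rangle\big)\,d\xi\,d^\times y.\end{aligned}$$
Integrate against $\varphi(x)\in\mathcal S(U')$. The integrals over $x$ and $y$ may be interchanged because $f\in L^1(C)$. The result is
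$$\int_{F^\times}\int_{U'}f^\flat(y,\xi)\,\hat\varphi(-\xi)\,\psi(tq(\xi)/y)\,d\xi\,d^\times y.\tag{10}$$

This double integral converges absolutely. By Cauchy–Schwarz, it suffices to show that $(1+|\log|y||)f\in L^2(C)$. Write $\log|y|=\log\|w\|+\log(|y|/\|w\|)$. The last term is invariant under dilations. It is locally square integrable, because $\log|p|$ is so for any non-zero polynomial $p$, and $y$ is such a polynomial in each $O(U)$-translate of the chart $(y',x')\mapsto y'\nu(x')$. The bounds of Corollary 2.2 now give the assertion.

Substitute $a=-q(\xi)/y$ in (10) and use (2). We obtain
$$\iint(\Phi f)^\sharp(a,x)\psi(-at)\varphi(x)\,dx\,d^\times a.$$
Since $\varphi$ is arbitrary, this proves (9).

Thus $k_f(\cdot,w)$ is bounded. By its definition it is $O(|t|^{1-n})$ at infinity. If $n>2$ it is integrable, and Fourier inversion at $a=1$, with $s=1/t$, gives (3).

If $n=2$, then $k_f(t,w)=\gamma\chi(t)|t|^{-1}Rf(0)+O(|t|^{-3/2})$ at infinity. So $\int_{|t|\le B}k_f(t,w)\psi(at)\,dt$ converges as $B\to\infty$, locally uniformly in $a\ne0$. By (9), its limit as a distribution is $\kappa(a)^{-1}\Phi f(aw)$. This gives (3) again. ∎

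## 4. Existence of expansions

**Lemma 4.1.** *Let $\Re\eta\ge0$. Let $\beta$ be a smooth function on $F$, equal to $0$ near $0$ and to $1$ near infinity. On $F^\times$, the Fourier transform of $\beta(t)\eta(t)^{-1}|t|^{-1}$ is the sum of a function smooth on all of $F$ and*
$$c\,\eta(a)\ \text{ if }\eta\notin\Lambda,\qquad c\,\eta(a)\log|a|\ \text{ if }\eta\in\Lambda,$$
*where $c\ne0$.*

*Proof.* By Tate's local functional equation, the meromorphic family of distributions $\eta(t)^{-1}|t|^{s-1}$ has Fourier transform
$$\epsilon(s)\,\frac{L(s,\eta^{-1})}{L(1-s,\eta)}\,\eta(a)|a|^{-s},$$
where $\epsilon(s)$ is entire and nowhere zero. The local factor $L(1,\eta)$ is finite and non-zero. The factor $L(s,\eta^{-1})$ has no zeros. It has a pole at $s=0$ exactly when $\eta\in\Lambda$, and that pole is simple.

Take constant terms at $s=0$. The constant term of the family differs from $\beta\eta^{-1}|\cdot|^{-1}$ by a compactly supported distribution, whose Fourier transform is smooth. ∎

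**Proposition 4.2.** *Every $f\in\mathcal S_C$ has an expansion*
$$f\sim\sum_{\mu\in\Lambda}b_\mu+\sum_{\mu\in\Lambda}p_\mu L,\qquad b_\mu\in H_{\kappa\mu},\quad p_\mu\in\mathrm{Pol}_\mu.$$
*For each $\mu$, every element of $\mathrm{Pol}_\mu$ occurs as $p_\mu$.*

*Proof.* Put $g=\Phi f$ and let $\|w\|=1$. By (9), the function $a\mapsto\kappa(a)^{-1}f(aw)$ is the Fourier transform of the bounded function $k_g(\cdot,w)$.

Since $g$ is integrable and rapidly decreasing, $Rg$ is smooth on $U$. Its Taylor component of type $\mu$ at $0$ is a fixed non-zero multiple of
$$P_\mu(w)=\int_Cg(v)\,\mu(\langle v,w\rangle)\,dv.$$
Subtract from $k_g(t,w)$ the corresponding multiples of $\beta(t)(\kappa\mu^{-1})(t)|t|^{-1}P_\mu(w)$, for $\Re\mu\le B$.

For archimedean $F$, the remainder is $O((1+|t|)^{-B-1})$, uniformly in $w$. Its Fourier transform has any prescribed number of bounded derivatives once $B$ is large. For non-archimedean $F$, the remainder has uniformly bounded support, so its Fourier transform is constant near $0$.

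Apply Lemma 4.1, with $\eta=\mu\kappa^{-1}$, to the subtracted terms. Apply Taylor's formula in $a$ to the smooth parts. This gives the stated expansion, uniformly in $w$, with $p_\mu$ a fixed non-zero multiple of $P_\mu$.

Let $f_\eta$ be the total term of exponent $\eta$. All the estimates above are by continuous seminorms of $f$, so $f\mapsto f_\eta(w)$ is continuous. By uniqueness of the expansion along each line, $f\mapsto f_\eta$ commutes with $M$. Hence $f_\eta$ is smooth and $(Df)_\eta=Df_\eta$. So the expansion may be differentiated.

As $g$ varies in $C_c^\infty(C)$, the $P_\mu$ fill out the span of the functions $\mu(\langle v,\cdot\rangle)$, $v\in C$. This span is $\mathrm{Pol}_\mu$. Indeed, powers of isotropic linear forms span the harmonic polynomials, and every polynomial is harmonic modulo $q$. Moreover, the real variety $C$ is Zariski dense in its complexification. ∎

## 5. Proof of Theorem 2

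Write $(f,g)=\int_Cf\bar g$ whenever the integral converges absolutely. The operator $\Phi$ is a self-adjoint involution, and $\Phi d_a=d_a^{-1}\Phi$. Put
$$\mathcal T=\{g\in\mathcal T_0:\ g^\flat\in C_c^\infty(F^\times\times\{q\ne0\})\}.$$
Elements of $\mathcal T$ vanish near the vertex, and **$\Phi\mathcal T=\mathcal T$** by (2). By the definition of $\mathcal P_\eta$, a function $h\in H_\eta^{\log}$ lies in $\mathcal P_\eta$ if and only if $(h,\mathcal T)=0$.

**Lemma 5.1.** *Let $\Re\eta\le1-n$. Then $h\circ\nu\in L^2(U')$ for all $h\in H_\eta$, and $\mathcal P_\eta=0$.*

*Proof.* The volume of $\{\|w\|\le1\}$ is finite. In the coordinates $y\nu(x)$, it is a positive multiple of $\int\|\nu(x)\|^{2-2n}dx$. Since $\|\nu(x)\|$ is bounded below, the first assertion follows.

An $L^2$ function supported on a quadric vanishes, so $\mathcal P_\eta\cap H_\eta=0$. If $\mathcal P_\eta$ were non-zero, repeated application of $h\mapsto h(a\,\cdot)-\eta(a)h$, with $|a|\ne1$, would produce a non-zero element of this intersection. ∎

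**Lemma 5.2.** *If $h\in\mathcal P_\eta$, then $(h,\Phi g)=0$ for all $g\in C_c^\infty(C)$.*

*Proof.* By Lemma 5.1 we may assume $\Re\eta>1-n$. By Corollary 2.2, pairing with $h$ is then continuous on $\mathcal S_C$. So $(h',g)=(h,\Phi g)$ defines a distribution $h'$ on $C$.

This distribution is smooth, because $O(U)$ is transitive on $C$ and commutes with $\Phi$. In detail, for non-archimedean $F$, $h'$ is fixed by an open subgroup of $O(U)$. For archimedean $F$, all $O(U)$-derivatives of $h$ obey the same growth bound as $h$. So all derivatives of $h'$ have locally bounded order, with a bound independent of the derivative, and this implies smoothness.

Since $\Phi d_a=d_a^{-1}\Phi$, we have $h'\in H^{\log}_{\eta'}$ with $\eta'=\eta^{-1}|\cdot|^{2-2n}$. Compactly supported functions are dense in $\mathcal T_0$, so $(h',g)=(h,\Phi g)$ also holds for $g\in\mathcal T$. The right side then vanishes, because $\Phi\mathcal T=\mathcal T$. Hence $h'\in\mathcal P_{\eta'}$. But $\Re\eta'<1-n$, so $h'=0$. ∎

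We use the following remark in both directions. Suppose that $f$ is rapidly decreasing and $f\sim\sum h_\eta$. Let $A>0$ differ from every $\Re\eta$ that occurs. Then
$$f_A:=f-\sum_{\Re\eta<A}h_\eta=O(\|w\|^A)\quad\text{on all of }C.\tag{11}$$

**Necessity.** Let $f\in\mathcal S_C$, and let $f\sim\sum h_\eta$ be the expansion from Proposition 4.2. Let $g\in\mathcal T$. Since $\Phi f$ is rapidly decreasing and $\Phi g$ vanishes near $0$,
$$(d_af,g)=(d_a^{-1}\Phi f,\Phi g)=O(|a|^B)\qquad(a\to0)$$
for every $B$. By (11),
$$\sum_{\Re\eta<A}(d_ah_\eta,g)=O(|a|^{A+n-1}).$$
Each summand is $\chi\eta(a)|a|^{n-1}$ times a polynomial in $\log|a|$. Hence each summand vanishes identically. So $(h_\eta,\mathcal T)=0$, that is, $h_\eta\in\mathcal P_\eta$.

**Sufficiency.** Let $f$ satisfy the conditions of the theorem. By Lemma 5.1, all its exponents satisfy $\Re\eta>1-n$. Hence $f\in L^2(C)$, and $f$ is a smooth vector for $M$ and for $N$. Then $f'=\Phi f$ is smooth for $M$. We show that it is smooth for $N$.

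Fix $0\le\theta\in C_c^\infty(C)$, equal to 1 near $\{\|w\|=1\}$, and put $g_a=\theta\cdot d_a^{-1}f'$. The unitary operators $d_a$ commute with $O(U)$. So for archimedean $F$, Sobolev's lemma shows that the family $(g_a)$ is bounded in $C_c^\infty(C)$. For non-archimedean $F$, the family lies in a finite-dimensional space. By Lemma 5.2,
$$\int_C\theta(aw)|f'(w)|^2dw=(d_a^{-1}f',g_a)=(d_af,\Phi g_a)=(d_af_A,\Phi g_a).$$

For archimedean $F$, the right side is $O(|a|^{A+n-1})$ by (11) and Corollary 2.2. Since $A$ may be arbitrarily large, $\|w\|^Bf'\in L^2$ for all $B\ge0$.

For non-archimedean $F$, take $A$ so large that $f_A$ vanishes near $0$. The functions $\Phi g_a$ have uniformly bounded support, so the right side vanishes for small $a$. Thus $f'$ has bounded support.

In both cases $f'$ is smooth for $N$. So $f$ is smooth for $M$, $N$ and $rNr$. For non-archimedean $F$, its stabilizer is therefore open. For archimedean $F$, we apply [Go, Theorem 1.1]: a vector in a unitary representation is smooth if it is smooth for the one-parameter groups attached to a basis of the Lie algebra. Hence $f\in\mathcal S_C$.

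**Realization.** Cutting off $h\in\mathcal P_\eta$ at infinity now gives an element of $\mathcal S_C$. By Proposition 4.2, $\mathcal P_\eta=0$ unless $\eta\in\Lambda\cup\kappa\Lambda$. This finishes the non-archimedean case.

For archimedean $F$, use Borel's construction $\sum_\eta\theta_0(w/\epsilon_\eta)h_\eta(w)$. Here $\theta_0\in C_c^\infty(U)$ equals 1 near $0$, and the $\epsilon_\eta$ tend to $0$ fast enough. This realizes any prescribed series. ∎

In particular, $\mathcal P$ is spanned by the terms of the expansions of smooth vectors. It is therefore stable under $O(U)$.

## 6. Proof of Theorem 3

For archimedean $F$, let $K$ be the compact subgroup of $O(U)$ preserving $\|\cdot\|$.

**(a)** In the non-resonant case, this is immediate from Theorem 2 and Proposition 4.2. In the resonant case, those results reduce the claim to $\mathrm{Pol}_\mu L\subset\mathcal P$.

For non-archimedean $F$, we have $q(x)=x_1x_2$ on $U'$, and
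$$L(y\nu(x))=\log|y|+\log\max(1,|x_1|)+\log\max(1,|x_2|).$$
The Fourier transform of this function in $x$ is supported on the two axes, as required.

Let $F$ be archimedean. By Proposition 4.2, taking the coefficient of $L$ maps $\mathcal P_\mu$ onto $\mathrm{Pol}_\mu$. Applying $h\mapsto h(2\,\cdot)-\mu(2)h$ shows that $\mathrm{Pol}_\mu\subset\mathcal P_\mu$. Averaging over $K$ gives a section $p\mapsto pL+s(p)$, where $s:\mathrm{Pol}_\mu\to H_\mu$ is $K$-equivariant.

The $K$-module $H_\mu$ is multiplicity free. Over $\mathbb R$, this is the theory of spherical harmonics on a product of two spheres. Over $\mathbb C$, $H_\mu$ is the space of sections of a homogeneous line bundle on the symmetric space $SO(2n)/(SO(2)\times SO(2n-2))$, and such spaces of sections are multiplicity free [Sch]. Hence $s(p)\in\mathrm{Pol}_\mu\subset\mathcal P$, and so $pL\in\mathcal P$.

**(b)** For $\varphi\in\mathcal S(U)$ and $w\in C$, put
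$$I_0\varphi(w)=\int_{N_0\backslash S}\omega_U(g)\varphi(w)\,dg.$$
This converges absolutely since $n>2$. By (7) and dominated convergence,
$$\lim_{a\to0}\kappa(a)^{-1}I\phi(aw)=I_0\varphi(w),\qquad\text{where }\varphi=\phi^1((0,0);\cdot).$$
By Proposition 4.2, this limit is the term of exponent $\kappa$ in $I\phi$. So Theorem 2 and Corollary 2.2 give $\mathcal W=I_0(\mathcal S(U))$.

Now define $\varphi^1$ and $I'$ as in §2, with $(U,U',e_1,e_1^*)$ in place of $(V,U,e,e^*)$. Consider
$$A(\varphi)=\int_S(\omega_U(g)\varphi)^1((1,0);0)\,dg.$$
In Iwasawa coordinates, this is dominated by a multiple of
$$\iiint|a|^{n-3}\,\big|(\omega_U(k)\varphi)^1((a,b/a);0)\big|\,db\,d^\times a\,dk,$$
which is finite for $n>2$. Integrating first over $N_0$, and using (6) and Fourier inversion, gives $A(\varphi)=I_0\varphi(e_1)$.

Alternatively, replace $g$ by $\sigma g$ and then integrate over $N_0$. This gives
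$$A(\varphi)=\gamma\int_{N_0\backslash S}\int_F\int_{U'}(\omega_U(g)\varphi)^1((0,1);\xi)\,\psi(bq(\xi))\,d\xi\,db\,dg.$$
The functional $\varphi'\mapsto\int_F\int_{U'}\varphi'(\xi)\psi(bq(\xi))\,d\xi\,db$ converges by (5). By Fourier inversion, it is a positive measure on $\{q=0\}$, equal to the Gelfand–Leray measure away from $0$. It has no atom at $0$, because it is homogeneous of degree $2n-4>0$. Hence $A(\varphi)=\gamma\int_{C'}I'\varphi$, where the estimate in Lemma 2.1(i) justifies the interchange of integrals.

Applying this to $n'_{-x}\varphi$ gives
$$I_0\varphi(\nu(x))=\gamma\int_{C'}I'\varphi(\xi)\,\psi(\langle x,\xi\rangle)\,d\xi.$$
If $C'$ is empty, then $\mathcal W=0$. Otherwise $I_0$ and $I'$ are $O(U)$-maps onto $\mathcal W$ and $\mathcal S_{C'}$, and they have the same kernel. This proves (b).

**(c)** Suppose $U'$ is anisotropic. Then $h\in H_\chi$ lies in $\mathcal W$ exactly when $h\circ\nu$ is constant, that is, when $h$ is a multiple of $\chi(y)$ on $\{y\ne0\}$. The form on $U'$ is $c$ times a norm form, so $\chi(y)=\chi(-cz)$ on $C\cap\{yz\neq0\}$. Since $y$ and $z$ have no common zero on $C$, the function $\chi(y)$ extends.

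Suppose $U'$ is split. The Fourier transform of $h\circ\nu$ is supported on the axes exactly when all mixed differences of $h\circ\nu$ in $x_1,x_2$ vanish. This means that $h=h_1(x_1)+h_2(x_2)$.

**(d)** We use the ambient construction of [GJMS]. Let $E$ be the Euler operator on $U$. For dual bases $u_i,u^i$ of $U$, put
$$\Delta=\tfrac12\sum\partial_{u_i}\partial_{u^i}=\partial_y\partial_z+\Box.$$
Over $\mathbb C$, these operators are holomorphic. We have $\Delta(qv)=q\Delta v+(E+n)v$. Hence, if $Ev=\delta v$,
$$\Delta^k(qv)=q\Delta^kv+k(\delta+n-k+1)\Delta^{k-1}v.$$

Let $F=\mathbb R$ and $k=j+1$. Two local homogeneous extensions $\tilde h$ of $h$ differ by $qv$ with $\delta=j-n$, and then the last term vanishes. So $h'=\Delta^k\tilde h|_C$ is a well-defined smooth function on $C$, homogeneous of degree $-n-j$. Choosing $\tilde h$ independent of $z$ shows that $h'\circ\nu=\Box^k(h\circ\nu)$.

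By Lemma 5.1, it follows that $q^k\,\widehat{h\circ\nu}\in L^2(U')$. This function vanishes if and only if $\widehat{h\circ\nu}$ is supported on $q=0$.

Over $\mathbb C$, two extensions differ by $qv+\bar qv'$, and the same argument applies to $\Delta^{j+1}\bar\Delta^{l+1}$.

**(e)** We have $\mathcal G\subset\mathcal P$. We first prove that $\mathcal P=\mathrm{Pol}\cdot\mathcal G$.

Put $\ell_u=\langle u,\cdot\rangle$, and consider the classical operators $B_u=\ell_u\Delta-(E+n-1)\partial_u$; see [KM]. By the formula for $\Delta(qv)$, they preserve the ideal generated by $q$, so they act on $C^\infty(C)$.

For $u=e_1^*$, in the coordinates $y\nu(x)$, we have $\ell_u=y$ and $B_u=y^{-1}\Box$. Both preserve $\mathcal P$, by its definition. Since $\mathcal P$ is $O(U)$-stable and $C$ spans $U$, all $\ell_u$ and $B_u$ preserve $\mathcal P$. So do their conjugates if $F=\mathbb C$. On $C$ we have
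$$\sum_i\ell_{u^i}B_{u_i}=-(E+n-2)E,\qquad\ell_uB_v-\ell_vB_u=-(E+n-2)(\ell_u\partial_v-\ell_v\partial_u).\tag{12}$$

Let $\mathfrak m\subset\mathrm{Pol}$ be the ideal of the vertex. Suppose that the $\eta$-component $\mathcal Q_\eta$ of $\mathcal P/\mathfrak m\mathcal P$ is non-zero, and let $\delta$ be the eigenvalue of $E$ on $H_\eta$. By (12), one of the following holds:

- $\delta=2-n$;
- $\delta=0$, and all $\ell_u\partial_v-\ell_v\partial_u$ vanish on $\mathcal Q_\eta$.

Over $\mathbb C$, the same alternative holds for the eigenvalue $\delta'$ of $\bar E$ and the conjugate operators.

Let $\Omega_K\ge0$ be the Casimir operator of $K$. Expansion in $K$-types shows that $\mathcal P_\eta=\ker\Omega_K\oplus\Omega_K\mathcal P_\eta$, and that $\Omega_K+c$ is invertible on $\mathcal P_\eta$ for $c>0$. There are three cases.

1. We have $\delta=2-n$, and also $\delta'=2-n$ if $F=\mathbb C$. Then $\mathcal P_\eta\subset\mathcal G$ by (a).
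2. We have $n>2$ and $\delta=0$, and also $\delta'=0$ if $F=\mathbb C$. Then $\Omega_K$ kills $\mathcal Q_\eta$, so $\ker\Omega_K$ maps onto $\mathcal Q_\eta$. Up to a multiple of $L$, each element of this kernel is locally constant. So the kernel lies in $\mathcal G$.
3. We have $F=\mathbb C$, $n>2$ and, say, $(\delta,\delta')=(0,2-n)$. Write $\Omega_K=-\sum_{i<j}(X_{ij}+\bar X_{ij})^2$, where $X_{ij}=w_i\partial_j-w_j\partial_i$ in the coordinates defining $\|\cdot\|$. On $\mathcal Q_\eta$ it acts as $-\sum\bar X_{ij}^2=\bar E(\bar E+2n-2)=-n(n-2)$. This contradicts the invertibility of $\Omega_K+n(n-2)$.

Thus $\mathcal P=\mathcal G+\mathfrak m\mathcal P$. Induction on the degree gives $\mathcal P=\mathrm{Pol}\cdot\mathcal G$.

By Taylor's formula and Theorem 2, each function $\Psi(w)(w)$ lies in $\mathcal S_C$. Conversely, let $f\in\mathcal S_C$. Its expansion is a formal power series with coefficients in $\mathcal G$. Borel's lemma, with values in a Fréchet space, gives a Schwartz function $\Psi$ with this Taylor series.

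The difference $f(w)-\Psi(w)(w)$ is flat at $0$ and rapidly decreasing. Using a conical tubular neighbourhood of $C$, it extends to an element of $\mathcal S(U)$. Since $1\in\mathcal G$, this element can be absorbed into $\Psi$. ∎

For example, let $U$ be Lorentzian with $n\ge3$. Then $\mathcal W=0$ and $L=1$. So $f\in\mathcal S_C$ exactly when its restriction to each half of the cone extends to a Schwartz function on $U$. This agrees with [Hi].

## 7. Odd dimension and non-minimal representations

Now let $F$ be non-archimedean of characteristic $0$. Let $U$ be isotropic of **any** dimension $2n\ge5$, even or odd. The Weil representations are representations of the metaplectic double cover of $S$. Formulas (4) hold with scalars of modulus one in place of $\chi(a)$ and $\gamma$, and (6) still holds. Fix a lift $\tilde\sigma$ of $\sigma$, and define $\gamma$ by $\omega_U(\tilde\sigma)\varphi=\gamma\hat\varphi$.

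Let $\tau$ be an infinite-dimensional irreducible smooth unitary representation of the cover, such that $\rho=\omega_U\otimes\tau$ descends to $S$. We use its Kirillov model, which exists by uniqueness of Whittaker functionals (see [Wa] for genuine $\tau$). In this model:

- $\tau$ acts on a space $\mathcal K$ of locally constant functions on a union $\Omega\subset F^\times$ of square classes;
- $C_c^\infty(\Omega)\subset\mathcal K$, and the inner product is that of $L^2(\Omega,d\zeta)$;
- $\mathbf n(b)$ acts by $\psi(-b\zeta)$;
- a lift of $\mathbf m(a)$ acts by $k\mapsto|a|k(a^2\zeta)$, times a function of modulus one.

For $k\in\mathcal K$, the function $|\zeta|^{1/2}k(\zeta)$ is bounded, because $|k|$ is square integrable and invariant under an open subgroup of $F^\times$.

Put $X=q^{-1}(\Omega)\subset U$. Define $\operatorname{res}:\mathcal S(U)\otimes\mathcal K\to L^2(X,du)$ by $\operatorname{res}(\varphi\otimes k)=\varphi\cdot(k\circ q)$. It lands in $L^2$ because, by (5), the fibre integrals of a Schwartz function along $q$ are bounded. We have
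$$\operatorname{res}\rho(\mathbf n(b))=\operatorname{res},\qquad\operatorname{res}\rho(\mathbf m(a))=|a|\,D_a\operatorname{res}.$$
Here $D_a$ is unitary: $D_af(u)$ is $|a|^nf(au)$ times a function of $a$ and $q(u)$ of modulus one. Since $n>2$, the Iwasawa decomposition shows that
$$I_0\varphi=\int_{N_0\backslash S}\operatorname{res}\rho(g)\varphi\;dg\qquad(\varphi\in\mathcal S(U)\otimes\mathcal K)$$
converges absolutely at each point of $X$. Let $\mathcal W_\tau$ be the image of $I_0$. On it, $D_a$ acts by $|a|$.

For $f\in C_c^\infty(X)$ and $u\in X$, put
$$k_u(\zeta)=\int_{q(v)=\zeta}f(v)\psi(\langle u,v\rangle)\frac{dv}{dq},\qquad R_\tau f(u)=\big(\tau(\tilde\sigma)k_u\big)(q(u)).$$

**Theorem 4.** *There is an irreducible unitary representation $\pi_\tau$ of $G$ on $L^2(X)$, in which $N$ and $O(U)$ act as in (1) and $d_a$ acts by $D_a$, with the following properties.*

(a) *For $f\in C_c^\infty(X)$, with absolute convergence at each point,*
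$$\pi_\tau(r)f=\gamma\int_{F^\times}\psi(s^{-1})\,|s|^{-1}D_sR_\tau f\;d^\times s.$$

(b) *The space of smooth vectors is $\mathcal S(U)\cdot(\mathcal K\circ q+\mathcal W_\tau)$. Its space of germs at $0$ is $\mathcal K/C_c^\infty(\Omega)\oplus\mathcal W_\tau$.*

The representations $\pi_\tau$ are theta lifts in the stable range (see [Li]), and the two summands in (b) correspond to the two steps of Kudla's filtration [Ku]. For trivial $\tau$, with $\Omega=\{0\}$, the two statements become (3) and Theorem 3(a).

*Proof.* For $\phi\in\mathcal S(V)\otimes\mathcal K$, put
$$I\phi=\int_{N_0\backslash S}\operatorname{res}\rho(g)\,\phi^1((0,1)g)\,dg.$$
At each point of $X$, the integrand has compact support. In Iwasawa coordinates,
$$I\phi=\iint|a|\,D_a^{-1}\operatorname{res}\rho(k)\phi^1((0,a)k)\,d^\times a\,dk,$$
which converges in $L^2(X)$. The two identities in the proof of Lemma 2.1(ii) show that $I$ is $Q$-equivariant.

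Use the coordinates $(y,x,\zeta)$ with $\zeta=yz+q(x)$, in which $du=d^\times y\,dx\,d\zeta$. The factor $\psi(-byz)=\psi(b(q(x)-\zeta))$ is the action of $\mathbf n(b)$ in $\omega_{U'}\otimes\tau$. So the proofs of Lemma 2.1(iii) and (iv) apply with $\omega_{U'}\otimes\tau$ in place of $\omega_{U'}$. They show that $I$ has dense image, and that $r_1$ acts by the unitary operator (8) with this replacement. As in §2, this defines $\pi_\tau$.

An operator commuting with $N$ and $O(U)$ is multiplication by a function of $\zeta$. If it also commutes with (8), this function commutes with $\tau$, and so it is constant. Hence $\pi_\tau$ is irreducible. By [Be], its space of smooth vectors is the image of $I$.

(a) Let $\varphi\in\mathcal S(U)\otimes\mathcal K$, and let $B$ be a small ball about $0$ in $F^2$. Take $\phi^1=\operatorname{vol}(B)^{-1}1_{(0,1)+B}\otimes\varphi$. Then $I\phi=\operatorname{res}\varphi$. Fourier inversion gives
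$$(r\phi)^1(\alpha,\beta)=\iint\phi^1(\alpha',\beta')\psi(\beta\alpha'-\alpha\beta')\,d\alpha'\,d\beta'=\psi(-\alpha)1_{B^\perp}(\alpha,\beta)\,\varphi.$$
Let $B$ shrink to $0$, and use the absolute convergence of $I_0\varphi$. Since $(0,1)\mathbf m(s)\sigma\mathbf n(b)=(-1/s,-b/s)$, we obtain
$$\pi_\tau(r)\operatorname{res}\varphi=\int_{F^\times}\psi(s^{-1})|s|^{-1}D_s\Big(\int_F\operatorname{res}\rho(\sigma\mathbf n(b))\varphi\;db\Big)d^\times s.$$

Now take $\varphi=f\otimes k$, where $k\in C_c^\infty(\Omega)$ equals 1 on $q(\operatorname{supp}f)$. For all large $T$,
$$k(\zeta)\int_{|b|\le T}\int_Uf(v)\psi\big(\langle u,v\rangle+b(q(v)-\zeta)\big)\,dv\,db=k_u(\zeta).$$
So the inner integral over $b$ above equals $\gamma R_\tau f$.

(b) The functions $I\phi$ with $\phi^1(0,0)=0$ lie in the image of $\operatorname{res}$, which is $\mathcal S(U)\cdot(\mathcal K\circ q)$. They exhaust this image by the proof of (a).

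It remains to treat $\phi^1=1_{\mathcal O^2}\otimes\varphi$, where $\mathcal O$ is the ring of integers. Put $\varphi_0=\int_{K_0}\rho(k)\varphi\,dk$. Let $\theta$ be the characteristic function of any lattice containing the bounded support of $I\phi$. Then
$$I\phi=\theta\,I_0\varphi-\int_{|a|<1}|a|^{-2}\,\theta\operatorname{res}\rho(\mathbf m(a))\varphi_0\;d^\times a.$$
For small $a$, the integrand is $|a|^{n-2}\theta\cdot(\tau(\mathbf m(a))k_0)\circ q$, up to a scalar of modulus one. Here $k_0=\varphi_0(0)\in\mathcal K$.

Let $K'$ be a small congruence subgroup fixing $k_0$. For $|a|\le1$, the Iwahori factorization shows that the average of $\tau(\mathbf m(a))k_0$ over $K'\cap N_0$ is $K'$-fixed. If $K'$ is small enough, this averaging does not change the values on $q(\operatorname{supp}\theta)$. The averages form a bounded subset of the finite-dimensional space $\mathcal K^{K'}$. Since $n>2$, the integral therefore lies in the image of $\operatorname{res}$.

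The space of smooth vectors is stable under multiplication by $\mathcal S(U)$, through the action of $N$. This proves the first assertion of (b).

The germs of $\mathcal K\circ q$ form the Jacquet module $\mathcal K/C_c^\infty(\Omega)$, which is finite-dimensional. By the boundedness just proved, the eigenvalues of $D_a$ on it have modulus at most $|a|^{n-1}$ when $|a|<1$. On $\mathcal W_\tau$, the operator $D_a$ acts by $|a|$. So elements of $\mathcal W_\tau$ are determined by their germs, and the sum is direct. ∎
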